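\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal A}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\KK}{\mathbb K}
\newcommand{\TT}{\mathbb T}
\newcommand{\U}{\mathbf U}
\newcommand{\Ui}{\mathbf U^\imath}
\newcommand{\UAdot}{{}_\A\dot{\mathbf U}}
\newcommand{\UiA}[1]{{}_\A\mathbf U^\imath_{#1}}
\newcommand{\Y}{\check E}
\newcommand{\one}{\mathbf 1}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\ep}{\varepsilon}
\newcommand{\qbinom}[2]{\begin{bmatrix}#1\\#2\end{bmatrix}}

\title[$\imath$-divided powers with an arbitrary parameter]{Formulae of $\imath$-divided powers in ${\mathbf U}_q(\mathfrak{sl}_2)$ with an arbitrary parameter}
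\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Quantum symmetric pairs, canonical basis, divided powers, Askey--Wilson operator}
\subjclass[2020]{Primary 17B37}

\begin{document}

\begin{abstract}
The coideal subalgebra of quantum $\mathfrak{sl}_2$ depends on a bar invariant parameter $\kappa\in\mathbb Z[q,q^{-1}]$. Berman and Wang found its $\imath$-divided powers when $\kappa$ is a $q$-integer, and asked for a closed formula in general. We give one for every $\kappa$: the generating function is a quotient of two determinants whose size is bounded in terms of $\deg\kappa$. We determine exactly which $\imath$-canonical basis elements of a simple module are the images of the corresponding $\imath$-divided powers. When $\kappa$ is an integer or a $q$-integer, we obtain product formulae for the whole $\imath$-canonical basis of every finite-dimensional simple module. Finally, we show that positivity of the $\imath$-divided powers characterizes the $q$-integers among all parameters.
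\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Let $\U$ be the quantum $\mathfrak{sl}_2$ over $\Q(q)$, generated by $E,F,K^{\pm1}$. Let $L(\la)$ be its simple module with highest weight $\la\in\N$ and highest weight vector $v^+_\la$. The divided powers
\[
F^{(n)}=F^n/[n]!,\qquad [n]=(q^n-q^{-n})/(q-q^{-1}),
\]
play two roles. They are the canonical basis of $\U^-$, and the vectors $F^{(n)}v_\la^+$ with $n\le\la$ are the canonical basis of $L(\la)$; see \cite{L93}.

\subsection{}
Let $\ka\in\A=\Z[q,q^{-1}]$ be invariant under the bar map $q\mapsto q^{-1}$. The element
\[
t=F+q^{-1}EK^{-1}+\ka K^{-1}
\]
generates a coideal subalgebra $\Ui=\Q(q)[t]$ of $\U$ \cite{K93,Le99}. Bao and Wang \cite{BW18a,BW18b} constructed an $\imath$-canonical basis $\{b^\la_n\}_{0\le n\le\la}$ of $L(\la)$. For each parity $p\in\Z/2\Z$ of $\la$ they also constructed an $\imath$-canonical basis $\{t_p^{(n)}\}_{n\ge0}$ of $\Ui$, whose elements are called the $\imath$-divided powers.

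For $\ka=0,1$, Berman and Wang \cite{BeW18} proved that the $t^{(n)}_p$ are the polynomials
\begin{equation}\label{eq:AB}
A_n(t)=\frac{(t-[1-n])(t-[3-n])\cdots(t-[n-1])}{[n]!},\qquad B_n(t)=\frac{t\,A_{n-1}(t)}{[n]},
\end{equation}
taken alternately (with $A_0=B_0=1$), and that $t_\la^{(n)}v_\la^+=b_n^\la$ for all $n\le \la$. In the sequel \cite{WB18} they showed that the same polynomials are the $\imath$-divided powers for every $q$-integer $\ka=[\ell]$. In that case they proved $t_\la^{(n)}v_\la^+=b_n^\la$ for $\la\gg n$, and observed that it can fail for small $\la$. For other $\ka$ they computed only $t_p^{(2)}$. Two problems were left open in \cite[Appendix A]{WB18}:
\begin{enumerate}
\item[(I)] find closed formulae for all $t_p^{(n)}$ for an arbitrary $\ka$;
\item[(II)] find closed formulae for the $b_n^\la$, even just for $\ka$ a $q$-integer.
\end{enumerate}

The structure constants of the polynomials \eqref{eq:AB} have since been computed in \cite{CW23} and categorified in \cite{BWW23}. The quasi-split rank one analogue of \cite{BeW18} is treated in \cite{C26}. The work closest to (II) is that of Shigechi \cite{S14a,S14b}. For $\ka=[\ell]$ he describes the dual bases of the tensor powers of $L(1)$ by diagrams, as parabolic Kazhdan--Lusztig bases of type B with unequal parameters.

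\subsection{}
We solve (I), and we solve (II) for all $q$-integers and all integers. Put $d=\max(\deg\ka,0)$.
\begin{enumerate}
\item For every $\ka$, the integral forms of $\Ui$ have bases made of explicit products $P_n(t,\ka)$ and $Q_n(t,\ka)$, with closed expansions in the modified quantum group (Theorems~\ref{thm:exp} and~\ref{thm:basis}).
\item For every $\ka$, the generating functions of the $\imath$-divided powers are quotients of two explicit determinants, whose size is bounded in terms of $d$ (Theorem~\ref{thm:main}).
\item For every $\ka$ and $1\le n\le\la$, we have $t^{(n)}_\la v^+_\la=b_n^\la$ if and only if $n\le\la-d$ (Theorem~\ref{thm:stable}). For $\ka\in\Z$ the determinants reduce to products, and the main theorem of \cite{BeW18} extends in full (Theorem~\ref{thm:int}).
\item For $\ka=[\ell]$ with $\ell\ge0$, every $b_n^\la$ is a product of linear factors in $t$ applied to $v_\la^+$, and it has an explicit positive expansion in the canonical basis (Theorem~\ref{thm:qint}).
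\item Multiplication by $t$ is positive on the $\imath$-divided powers if and only if $\ka$ is a $q$-integer (Theorem~\ref{thm:pos}).
\end{enumerate}
When $\ka$ is neither an integer nor a $q$-integer, (2) and (3) give the $b_n^\la$ with $n\le\la-d$. We do not obtain closed formulae for the remaining vectors, of which there are at most $d$ in each module.

\subsection{}
In place of the case-by-case inductions of \cite{BeW18,WB18} we use the Askey--Wilson operator, which turns out to lower the $\imath$-divided powers for every $\ka$. This reduces (I) to the Birkhoff factorization of a single $2\times2$ matrix. The entries of that matrix have bounded degree in $q$, so the factorization is a finite problem.

Several of the tools are classical. Lemma~\ref{lem:PQ}(4) is Ismail's $q$-Taylor formula \cite{I95}. The series $\sum B_n(x)u^n$ is a renormalized Ismail--Zhang $q$-exponential \cite{IZ94}, and the first identity of Lemma~\ref{lem:add} is a form of Suslov's addition theorem \cite{Su97}. The eigenvalues of $t$ are due to Koornwinder \cite{K93}, and formula \eqref{eq:newton} is in the spirit of Rosengren's conjugation of twisted primitive elements \cite{R00}. The link between Birkhoff factorization and block Toeplitz operators is standard; see \cite{PS86}. We prove the versions that we need. Besides the definitions, the only result on $\imath$-canonical bases that we import is the formula \eqref{eq:BeW} of \cite{BeW18} for $\ka=0$.

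\section{Formulae for polynomials in $t$ and the integral forms of $\Ui$}

\subsection{The quantum $\mathfrak{sl}_2$ and $\imath$-canonical bases}
The relations of $\U$ are $KE=q^2EK$, $KF=q^{-2}FK$ and $EF-FE=(K-K^{-1})/(q-q^{-1})$. Put $\Y=q^{-1}EK^{-1}$, so that $\Y^{(b)}=q^{-b^2}E^{(b)}K^{-b}$. The elements $F^{(a)}\Y^{(b)}\one_\mu$, for $a,b\in\N$ and $\mu\in\Z$, form an $\A$-basis of Lusztig's modified form $\UAdot$. We write $\qbinom mn=[m][m-1]\cdots[m-n+1]/[n]!\in\A$ for $m\in\Z$ and $n\in\N$. A subscript $q^2$ means that $q$ is replaced by $q^2$. Congruences are modulo $2$.

For $r\in\Q(q)$, let $\deg r$ be the degree of the numerator minus that of the denominator, with $\deg0=-\infty$. Call $r$ \emph{small} if $\deg r<0$. The small elements of $\A$ form $q^{-1}\Z[q^{-1}]$. The bar invariant elements of $\A$ form $\Z[s]$, where
\[
s=q+q^{-1}.
\]
For $j\ge1$, the $q$-integer $[j]$ is a monic polynomial in $s$ of degree $j-1$.

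For $\nu\in\Z$, the Verma module $M(\nu)$ has the basis $v_k=F^{(k)}v_0$, $k\in\N$. We put $v_k=0$ for $k<0$. Then
\begin{equation}\label{eq:tv}
t\,v_k=[k+1]v_{k+1}+\ka q^{2k-\nu}v_k+q^{2k-\nu-1}[\nu-k+1]v_{k-1}.
\end{equation}
The span of $v_0,\dots,v_\la$ in $M(\la)$ maps bijectively onto $L(\la)$, and we write $v_k=F^{(k)}v_\la^+$ there as well.

We recall the definitions from \cite{BW18b}, in the form used in \cite{BeW18,WB18}. The module $L(\la)$ has an antilinear involution $\psi_\imath$ which fixes $v_\la^+$ and commutes with $t$. For $n\le\la$, the vector $b_n^\la$ is the unique $\psi_\imath$-invariant element of
\begin{equation}\label{eq:lattice}
v_n+\sum_{k<n}q^{-1}\Z[q^{-1}]\,v_k .
\end{equation}
The $\imath$-divided power $t_p^{(n)}$ is the unique element of $\Ui$ such that $t_p^{(n)}v_\la^+=b_n^\la$ for all sufficiently large $\la\equiv p$. Its subscript is read modulo $2$. The integral form $\UiA p$ consists of the $f\in\Ui$ such that $f\one_\mu\in\UAdot$ for all $\mu\equiv p$.

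The four expansions in the proofs of \cite[Theorems 2.10 and 3.6]{BeW18} combine into one statement. Let $\ka=0$ and $\mu-n=2r+\delta$, with $r\in\N$ and $\delta\in\{0,1\}$. Put $S_n^0=B_n$ and $S_n^1=A_n$. Then in $L(\mu)$, and hence in $M(\mu)$,
\begin{equation}\label{eq:BeW}
S_n^\delta(t)\,v_0=\sum_{c\ge0}q^{-c(2r+2c+2\delta-1)}\qbinom{r+c}{c}_{q^2}v_{n-2c}.
\end{equation}
The binomial coefficient has degree $2cr$, so the coefficients with $c\ge1$ are small.

\subsection{The polynomials $P_n$ and $Q_n$}
Given $y$ in a field containing $\Q(q)$, choose $z$ in an extension with $y=(z-z^{-1})/(q-q^{-1})$, and set
\[
y_j=\frac{zq^j-z^{-1}q^{-j}}{q-q^{-1}}\qquad(j\in\Z).
\]
The other choice, $-z^{-1}$, interchanges $y_j$ and $y_{-j}$. Choosing $zq^i$ for $y_i$ gives $(y_i)_j=y_{i+j}$. We have
\begin{gather}
y_1=qy+z^{-1}=q^{-1}y+z,\qquad y_{\pm n}=[n]y_{\pm1}-[n-1]y,\label{eq:y1}\\
(x-y_j)(x-y_{-j})=x^2-(q^j+q^{-j})xy+y^2-[j]^2.\label{eq:quad}
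\end{gather}
Let $I_n=\{1-n,3-n,\dots,n-1\}$. Define $P_0=Q_0=1$ and, for $n\ge1$,
\begin{equation}\label{eq:PQ}
P_n(x,y)=\frac1{[n]!}\prod_{j\in I_n}(x-y_j),\qquad Q_n(x,y)=\frac{x+[n-1]y}{[n]}\,P_{n-1}(x,y).
\end{equation}
Thus $[n]!P_n$ is the product of the quadratics \eqref{eq:quad} over the positive $j\in I_n$, times $x-y$ if $n$ is odd. In particular $P_n,Q_n\in\Q(s)[x,y]$. Note that $A_n(x)=P_n(x,0)$ and $B_n(x)=Q_n(x,0)$. Polynomials with a negative index are zero.

The Askey--Wilson operator acts on polynomials in $x$ by
\[
(Df)(x)=\frac{f(x_1)-f(x_{-1})}{x_1-x_{-1}}.
\]
As $x_1+x_{-1}=sx$ and $x_1x_{-1}=x^2-1$, this is again a polynomial, and $Dx^n=[n]x^{n-1}+\cdots$. Hence the kernel of $D$ consists of the constants.

\begin{lem}\label{lem:PQ}
\quad
\begin{enumerate}
\item $Q_n(x,y)=P_n(x,y_{\pm1})+y_{\pm1}P_{n-1}(x,y)$.
\item $DP_n=P_{n-1}$ and $DQ_n=Q_{n-1}$.
\item If $a-b\equiv n-1$, then
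\[
P_n(y_a,y_b)=\qbinom{(a-b+n-1)/2}{n}\prod_{j\in I_n}\bigl(zq^{(a+b+j)/2}+z^{-1}q^{-(a+b+j)/2}\bigr).
\]
\item For every polynomial $f$ and $\nu\in\Z$, we have $f(x)=\sum_{n\ge0}(D^nf)(y_{n-\nu})\,P_n(x,y_{n-1-\nu})$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) For $n\ge1$ we have $P_n(x,y_{\pm1})=P_{n-1}(x,y)(x-y_{\pm n})/[n]$. Now use \eqref{eq:y1}.

(2) Since \eqref{eq:quad} is symmetric in $x$ and $y$, we have $[n]!P_n(x,y)=\prod_{j\in I_n}(x_j-y)$. Therefore
\[
[n]!\bigl(P_n(x_1,y)-P_n(x_{-1},y)\bigr)=(x_n-x_{-n})\prod_{j\in I_{n-1}}(x_j-y),
\]
and $x_n-x_{-n}=[n](x_1-x_{-1})$. The claim for $Q_n$ follows from (1).

(3) Multiply the identities $y_a-y_{b+j}=[\frac{a-b-j}2]\bigl(zq^{(a+b+j)/2}+z^{-1}q^{-(a+b+j)/2}\bigr)$.

(4) By (2), the value of $D^mP_n(x,y_{n-1-\nu})$ at $x=y_{m-\nu}$ is $\delta_{mn}$. So the formula holds on a basis.
\end{proof}

\subsection{The $F\Y$-formula for polynomials in $t$}
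Let $\KK$ be an algebraic closure of $\Q(q)$; we extend scalars to $\KK$ when needed. From now on $z\in\KK$ satisfies $z-z^{-1}=(q-q^{-1})\ka$, and it is used to define the $\ka_j$. For $\nu\in\Z$ and $f\in\KK[x]$, set
\begin{align*}
R_n^\nu(x)&=P_n(x,\ka_{n-1-\nu})=\frac1{[n]!}\prod_{i=0}^{n-1}(x-\ka_{2i-\nu}),\\
\varphi_\nu(f)&=\sum_{m\ge0}z^{-m}q^{-\binom m2}\qbinom\nu m(D^mf)(\ka_{m-\nu}).
\end{align*}

\begin{thm}\label{thm:exp}
Let $f\in\KK[x]$ and $\mu,\nu\in\Z$. In $M(\nu)$ we have
\begin{align}
R^\nu_n(t)\,v_0&=\sum_{j=0}^nz^{-j}q^{-\binom j2}\qbinom{\nu-n+j}{j}v_{n-j},\label{eq:newton}\\
f(t)\,v_0&=\sum_{k\ge0}\varphi_{\nu-k}(D^kf)\,v_k.\label{eq:fv}
\end{align}
In the modified quantum group we have
\begin{equation}\label{eq:fone}
f(t)\one_\mu=\sum_{a,b\ge0}q^{ab}\,\varphi_{\mu-a+b}(D^{a+b}f)\,F^{(a)}\Y^{(b)}\one_\mu .
\end{equation}
\end{thm}

We postpone the proof to \S\ref{sec:pfexp}.

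\subsection{The integral forms $\UiA p$}

\begin{thm}\label{thm:basis}
For every $\ka\in\Z[s]$, the elements $Q_n(t,\ka)$ with $n\equiv p$ and $P_n(t,\ka)$ with $n\not\equiv p$ form an $\A$-basis of $\UiA p$.
\end{thm}

\begin{proof}
By \eqref{eq:fone} and Lemma~\ref{lem:PQ}(2), the coefficient of $F^{(a)}\Y^{(b)}\one_\mu$ in $P_n(t,\ka_j)\one_\mu$ is
\[
q^{ab}\sum_{m=0}^{n-a-b}z^{-m}q^{-\binom m2}\qbinom{\mu-a+b}{m}P_{n-a-b-m}(\ka_{m-\mu+a-b},\ka_j).
\]
If $\mu+j\equiv n-1$, then Lemma~\ref{lem:PQ}(3) applies to each term, and the sum lies in $\A[z^{\pm1}]$. With Lemma~\ref{lem:PQ}(1) and $\ka_1=q\ka+z^{-1}$, this shows that the listed elements have coefficients in $\A[z^{\pm1}]\cap\Q(q)$ for all $\mu\equiv p$. This intersection is $\A$, because $z^{\pm1}$ are integral over the integrally closed ring $\A$. So the listed elements lie in $\UiA p$.

The one of degree $n$ has leading term $t^n/[n]!$. Hence it sends $v_\la^+$ into $v_n+\sum_{k<n}\A v_k$ for $\la\equiv p$. Now write any $f\in\UiA p$ as a $\Q(q)$-combination of the listed elements and apply it to $v_\la^+$ with $\la\equiv p$ large. By unitriangularity the coefficients lie in $\A$.
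\end{proof}

\subsection{Proof of Theorem~\ref{thm:exp}}\label{sec:pfexp}
Write $M(\nu;\ka)$ for $M(\nu)$ with the operator \eqref{eq:tv}. In the next lemma $\ka$ may be any element of $\KK$.

\begin{lem}\label{lem:pi}
The following linear maps commute with $t$:
\begin{align*}
\pi_z&:M(\nu;\ka)\to M(\nu-1;\ka_1),& v_k&\mapsto v_k+zq^{k-\nu}v_{k-1},\\
\rho&:M(\nu;\ka)\to M(\nu-2;\ka),& v_k&\mapsto v_k+(q-q^{-1})\ka q^{k-\nu}v_{k-1}-q^{2k-2\nu-1}v_{k-2}.
\end{align*}
\end{lem}

\begin{proof}
Compare $\pi_z(tv_k)$ with $t\pi_z(v_k)$. The coefficients of $v_{k+1}$ and of $v_{k-2}$ agree at once. Those of $v_k$ and of $v_{k-1}$ agree by the identities
\[
z\bigl(q[k+1]-[k]\bigr)=q^k(q\ka_1-\ka),\qquad zq^{k-\nu}(\ka_1-q\ka)=[\nu-k+1]-q[\nu-k],
\]
which follow from \eqref{eq:y1}. Next, $z'=-(qz)^{-1}$ is a valid choice of $z$ for $\ka_1$, and with this choice $(\ka_1)_1=\ka$. Composing gives $\rho=\pi_{z'}\pi_z$.
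\end{proof}

We prove the three formulae in turn.

(1) For \eqref{eq:newton}, call the right-hand side $w_n$. It suffices to show $(t-\ka_{2n-\nu})w_n=[n+1]w_{n+1}$. The coefficients of $v_{n+1}$ agree. Let $j\ge1$, $k=n+1-j$ and $m=\nu-n$. By \eqref{eq:tv}, the coefficient of $v_k$ on the left is $z^{-j}q^{-\binom j2}$ times
\[
[k]\qbinom{m+j}{j}+\qbinom{m+j-1}{j-1}\Bigl(zq^{j-1}(\ka q^{2k-\nu}-\ka_{2n-\nu})+z^2q^{2n-\nu}[j-1]\Bigr).
\]
Write $\ka$ and $\ka_{2n-\nu}$ in terms of $z$. The terms with $z^2$ in the large parentheses cancel, leaving $[m-k]$. Since $[k][m+j]+[m-k][j]=[k+j][m]$, the displayed expression equals $[n+1]\qbinom{m+j-1}{j}$, as required.

(2) For \eqref{eq:fv}, write $f=\sum_n(D^nf)(\ka_{n-\nu})R^\nu_n$ by Lemma~\ref{lem:PQ}(4). Then apply \eqref{eq:newton} and collect the terms with $n=k+m$, $j=m$.

(3) Let $\gamma_k^\nu(f)$ be the coefficient of $v_k$ in $f(t)v_0\in M(\nu)$. Let $c_{a,b}(f)$ be the coefficient of $F^{(a)}\Y^{(b)}\one_\mu$ in $f(t)\one_\mu$. By \eqref{eq:fv}, formula \eqref{eq:fone} says that
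\[
c_{a,b}(f)=q^{ab}\gamma_k^\nu(f),\qquad\text{where } k=a+b,\quad\nu=\mu+2b .
\]
This holds for $f=1$. We assume it for $f$ and prove it for $xf$. From
\[
\Y F^{(a)}\one_\nu=q^{2a}F^{(a)}\Y\one_\nu+q^{2a-\nu-1}[\nu-a+1]F^{(a-1)}\one_\nu
\]
we get, omitting the argument $f$ on the right,
\begin{align*}
c_{a,b}(xf)&=[a]c_{a-1,b}+\ka q^{2a-\nu}c_{a,b}+q^{2a+1-\nu}[\nu-a]c_{a+1,b}+q^{2a}[b]c_{a,b-1}\\
&=q^{ab}\Bigl(q^{-b}[a]\gamma^\nu_{k-1}+\ka q^{2a-\nu}\gamma_k^\nu+q^{2a+b+1-\nu}[\nu-a]\gamma_{k+1}^\nu+q^a[b]\gamma_{k-1}^{\nu-2}\Bigr).
\end{align*}
The last term is absent if $b=0$. If $b\ge1$, the map $\rho$ gives
\[
\gamma_{k-1}^{\nu-2}=\gamma_{k-1}^\nu+(q-q^{-1})\ka q^{k-\nu}\gamma_k^\nu-q^{2k+1-2\nu}\gamma_{k+1}^\nu .
\]
Substitute this, and use $q^{-b}[a]+q^a[b]=[k]$ and $[\nu-a]-q^{k-\nu}[b]=q^b[\nu-k]$. The result is
\[
c_{a,b}(xf)=q^{ab}\bigl([k]\gamma_{k-1}^\nu+\ka q^{2k-\nu}\gamma_k^\nu+q^{2k+1-\nu}[\nu-k]\gamma_{k+1}^\nu\bigr).
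\]
By \eqref{eq:tv} this is $q^{ab}\gamma_k^\nu(xf)$. \qed

\section{Formulae for $\imath$-divided powers $t_p^{(n)}$ with arbitrary $\ka$}

Throughout this section $\ka\in\Z[s]$ is arbitrary and $d=\max(\deg\ka,0)$.

\subsection{The matrix $\Gamma(u)$}
Besides $A_j$ and $B_j$ from \eqref{eq:AB}, we need the polynomials
\[
C_0=1,\qquad C_1=0,\qquad C_j(y)=\frac{(1-y^2)A_{j-2}(y)}{[j]}\quad(j\ge2).
\]
Rows and columns of matrices are numbered from $0$. Define
\begin{equation}\label{eq:Gamma}
\Gamma(u)=\sum_{j\ge0}\begin{pmatrix}C_{2j}(-\ka)\,u^{2j}&C_{2j+1}(-\ka)\,u^{2j+1}\\[2pt]B_{2j+1}(-\ka)\,u^{2j+1}&B_{2j}(-\ka)\,u^{2j}\end{pmatrix}.
\end{equation}
Its coefficients are quotients of elements of $\Z[s]$ with monic denominators. Expanding them in $\Z((s^{-1}))$, we write
\[
\Gamma(u)=\sum_{i\in\Z}\Gamma_i(u)\,s^i .
\]

\begin{lem}\label{lem:deg}
We have $\deg A_j(\pm\ka)\le\binom{d+1}2$ for all $j$, and $\deg A_j(\pm\ka)\to-\infty$ as $j\to\infty$. Each $\Gamma_i(u)$ has entries in $\Z[u]$, and $\Gamma_i(u)=0$ for $i>d(d+5)/2$.
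\end{lem}

\begin{proof}
Put $a_j=\deg A_j(\pm\ka)$, so $a_0=0$ and $a_1\le d$. For $j\ge2$, the relation $[j][j-1]A_j(y)=(y^2-[j-1]^2)A_{j-2}(y)$ gives
\[
a_j\le a_{j-2}+2\max(d,j-2)-(2j-3).
\]
Hence $a_j\le jd-\binom j2\le\binom{d+1}2$ for $j\le d+2$, and $a_j\le a_{j-2}-1$ for $j\ge d+2$. The remaining claims follow from
\begin{equation}\label{eq:degBC}
\deg B_j(-\ka)\le a_{j-1}+d+1-j\quad(j\ge1),\qquad\deg C_j(-\ka)\le a_{j-2}+2d+1-j\quad(j\ge2).
\end{equation}
\end{proof}

\subsection{The determinantal formula for $t_p^{(n)}$}
Fix $N\in\N$ such that $\Gamma_i=0$ for $i>N$; the value $N=d(d+5)/2$ always works. Put
\[
\mathbf P=\sum_{n\ge0}P_n(t,\ka)u^n,\qquad\mathbf Q=\sum_{n\ge0}Q_n(t,\ka)u^n .
\]
Form the following square matrix over $\Z[u]$ and the following column, both of size $2N+2$:
\[
\TT=\begin{pmatrix}\Gamma_0&\Gamma_1&\cdots&\Gamma_N\\ \Gamma_{-1}&\Gamma_0&\cdots&\Gamma_{N-1}\\ \vdots&\vdots&\ddots&\vdots\\ \Gamma_{-N}&\Gamma_{1-N}&\cdots&\Gamma_0\end{pmatrix},\qquad
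\mathbf w=(\mathbf Q,\mathbf P,s\mathbf Q,s\mathbf P,\dots,s^N\mathbf Q,s^N\mathbf P)^{\mathsf T}.
\]
At $u=0$ the matrix $\TT$ is the identity. For $\ep\in\{0,1\}$, let $\TT_\ep$ be obtained from $\TT$ by replacing column $\ep$ with $\mathbf w$.

\begin{thm}\label{thm:main}
For every bar invariant $\ka\in\A$ and $\ep\in\{0,1\}$, we have
\begin{equation}\label{eq:main}
\mathbf t_\ep:=\sum_{n\ge0}t^{(n)}_{n+\ep}\,u^n=\frac{\det\TT_\ep}{\det\TT}.
\end{equation}
Moreover, $t_p^{(n)}\in\Q(s)[t]$ has degree $n$, $t_p^{(1)}=t$, and $Dt_p^{(n)}=t_{p+1}^{(n-1)}$.
\end{thm}

The two series $\mathbf t_0$ and $\mathbf t_1$ together contain all the $\imath$-divided powers of both parities. The proof occupies \S\ref{sec:pfmain}.

\begin{example}
Let $\ka=a[2]+b$ with $a,b\in\Z$. We may take $N=1$, and
\begin{gather*}
\Gamma_1=\begin{pmatrix}-a^2u^2&a^3u^3\\-au&a^2u^2\end{pmatrix},\qquad
\Gamma_0=\begin{pmatrix}1-2abu^2-a^4u^4&3a^2bu^3\\-bu-a^3u^3&1+2abu^2\end{pmatrix},\\
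\Gamma_{-1}=\begin{pmatrix}(1-b^2)u^2-4a^3bu^4&(a^3+3ab^2-a)u^3\\-3a^2bu^3&b^2u^2\end{pmatrix}.
\end{gather*}
Formula \eqref{eq:main} becomes
\begin{align*}
\mathbf t_1&=(1-abu^2)\,\mathbf P+\Bigl(a[2]u+\frac{bu+(a^3-a)u^3}{1-abu^2}\Bigr)(\mathbf Q-au\mathbf P),\\
\mathbf t_0&=\frac{\mathbf Q-au\mathbf P}{1-abu^2}+au\,\mathbf t_1 .
\end{align*}
The coefficients of $u^2$ are $t_1^{(2)}=(t^2-1+b^2)/[2]$ and $t_0^{(2)}=(t^2-b^2)/[2]$; compare \cite[Appendix A]{WB18}. If $ab\ne0$, the second formula shows that the $\imath$-divided powers have unboundedly many terms in the bases of Theorem~\ref{thm:basis}.
\end{example}

\subsection{The $\imath$-canonical basis for simple $\U$-modules $L(\la)$}

\begin{thm}\label{thm:stable}
Let $1\le n\le\la$. Then $t_\la^{(n)}v_\la^+=b_n^\la$ if and only if $n\le\la-d$.
\end{thm}

\begin{proof}
The vector $t^{(n)}_\la v_\la^+$ is $\psi_\imath$-invariant, so the question is whether it lies in the set \eqref{eq:lattice}. By \eqref{eq:fv} and Theorem~\ref{thm:main}, its coefficient of $v_{n-1}$ is $\varphi_{\la-n+1}(x)=q^{n-1-\la}\ka$. For $n\le\la$, this is small only if $n\le\la-d$.

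Conversely, let $n\le\la-d$. The map $\rho:M(\la+2)\to M(\la)$ fixes $v_0$, commutes with $t$, and satisfies
\[
\rho(v_k)=v_k+(q-q^{-1})\ka q^{k-\la-2}v_{k-1}-q^{2k-2\la-5}v_{k-2}.
\]
For $k\le n$ the last two coefficients lie in $q^{-1}\Z[q^{-1}]$, so $\rho$ preserves the set \eqref{eq:lattice}. Thus the claim for $\la+2$ implies the claim for $\la$. It holds for large $\la$ by definition.
\end{proof}

So the $\imath$-divided powers produce the full $\imath$-canonical basis of every $L(\la)$ in this way exactly when $\ka\in\Z$. The cases $\ka=0,1$ of the next theorem are the main results of \cite{BeW18}.

\begin{thm}\label{thm:int}
Let $\ka\in\Z$.
\begin{enumerate}
\item For $n\ge2$, we have
\[
t_p^{(n)}=\begin{cases}\dfrac{t+[n-1]\ka}{[n]}\,P_{n-1}(t,\ka),&\text{if }n\equiv p,\\[10pt]
\dfrac{t^2+[n-2]\ka t+(\ka^2-1)[n-1]^2}{[n][n-1]}\,P_{n-2}(t,\ka),&\text{if }n\not\equiv p.\end{cases}
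\]
\item For every $\la\in\N$, we have $t_\la^{(n)}v_\la^+=b_n^\la$ for $0\le n\le\la$. Moreover, $t_\la^{(\la+1)}v_\la^+=\ka\, b_\la^\la$, and $t_\la^{(n)}v_\la^+=0$ for $n\ge\la+2$.
\end{enumerate}
\end{thm}

\begin{proof}
Here $d=N=0$. By \eqref{eq:degBC}, $B_j(-\ka)$ and $C_j(-\ka)$ are small for $j\ge2$. So $\TT=\Gamma_0=\left(\begin{smallmatrix}1&0\\-\ka u&1\end{smallmatrix}\right)$, and \eqref{eq:main} gives $\mathbf t_0=\mathbf Q$ and $\mathbf t_1=\mathbf P+\ka u\mathbf Q$. Thus $t_p^{(n)}$ equals $Q_n(t,\ka)$ if $n\equiv p$, and $P_n(t,\ka)+\ka Q_{n-1}(t,\ka)$ otherwise. This yields (1), by \eqref{eq:quad} and the identities $[n]-q^{n-1}-q^{1-n}=[n-2]$ and $1+[n][n-2]=[n-1]^2$.

The first claim of (2) is Theorem~\ref{thm:stable}. By \eqref{eq:newton}, the element $P_{\la+1}(t,\ka)=R_{\la+1}^\la(t)$ kills $v_\la^+$. The other claims follow, because $P_m$ divides both $P_{m+2}$ and $Q_{m+1}$.
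\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:pfmain}
Write $A(x;u)=\sum_nA_n(x)u^n$, and define $B(x;u)$ and $C(x;u)$ likewise. Put $\beta(u)=C(0;u)$. This series is even in $u$, and by \eqref{eq:degBC} for $\ka=0$ the coefficients of $\beta-1$ are small.

\begin{lem}\label{lem:add}
We have
\[
P_n(x,-y)=\sum_jB_j(y)A_{n-j}(x),\qquad Q_n(x,-y)=\sum_jC_j(y)A_{n-j}(x).
\]
In particular $B(x;u)=\beta(u)A(x;u)$. Moreover, $\det\Gamma(u)=\beta(u)$ for every $\ka$.
\end{lem}

\begin{proof}
By \eqref{eq:quad} we have $P_n(x,-y)=P_n(y,-x)$. So the operator $D$ in the variable $y$ lowers $n$ by one on both sides of the first identity. The two sides agree at $y=0$, since $B_j(0)=\delta_{j0}$. The identity follows by induction on $n$.

For $j\ge1$, applying $D$ to $[j]B_j(y)=yA_{j-1}(y)$ gives
\[
[j]B_{j-1}(y)=A_{j-1}(y_{\pm1})+y_{\mp1}A_{j-2}(y).
\]
As $y_1y_{-1}=y^2-1$, it follows that
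\begin{equation}\label{eq:CB}
C(y;u)=B(y_{\pm1};u)-y_{\pm1}\,u\,B(y;u).
\end{equation}
By Lemma~\ref{lem:PQ}(1), $Q_n(x,-y)=P_n(x,-y_1)-y_1P_{n-1}(x,-y)$. So the second identity follows from the first and \eqref{eq:CB}.

Finally, let $W(y)=C(y;u)B(y;-u)+C(y;-u)B(y;u)$, so that $2\det\Gamma=W(-\ka)$. By \eqref{eq:CB},
\[
W(y)=B(y_{\pm1};u)B(y;-u)+B(y_{\pm1};-u)B(y;u).
\]
Using the upper sign at $y=[k]$ and the lower sign at $y=[k+1]$, we get $W([k])=W([k+1])$ for all $k\in\Z$. Each coefficient of $W$ is a polynomial in $y$, hence it is constant. Therefore $W(y)=W(0)=2\beta(u)$.
\end{proof}

\begin{lem}\label{lem:limit}
Fix $\ka$ and $k$. For all sufficiently large $\la$, of either parity, the vector $A_k(t)v_\la^+-v_k$ has small coefficients in the basis $\{v_i\}$.
\end{lem}

\begin{proof}
The last coefficient in \eqref{eq:tv} equals $(q^k-q^{3k-2}q^{-2\nu})/(q-q^{-1})$. So for $i<k$, the coefficient of $v_i$ in $A_k(t)v^+_\la$ is $\Pi(\ka q^{-\la},q^{-2\la})$, where $\Pi$ is a polynomial over $\Q(q)$ independent of $\ka$ and $\la$. For large $\la$ it differs from $\Pi(0,0)$ by a small element. Taking $\ka=0$ and $\la\not\equiv k$, we see from \eqref{eq:BeW} that $\Pi(0,0)$ is small. The coefficient of $v_k$ is $1$.
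\end{proof}

Call a $2\times2$ matrix over $\Q(q)((u))$ \emph{checkered} if its diagonal entries are even in $u$ and its other two entries are odd in $u$. The checkered matrices form a ring, which contains $\Gamma$ and is closed under inversion.

\begin{prop}\label{prop:birk}
There is a checkered matrix $H$ over $\Z[s][[u]]$ with $H(0)=I$ such that, for $G=H\Gamma$, all coefficients of $G-I$ are small. We have $G=I+O(u^2)$, $\det G=\beta$, and
\begin{equation}\label{eq:HG}
\begin{pmatrix}\mathbf t_0\\\mathbf t_1\end{pmatrix}=H\begin{pmatrix}\mathbf Q\\\mathbf P\end{pmatrix}=G\begin{pmatrix}1\\1\end{pmatrix}A(t;u).
\end{equation}
\end{prop}

\begin{proof}
Write $Z[j]$ for the coefficient of $u^j$ in $Z$. A quotient of elements of $\Z[s]$ with monic denominator is uniquely the sum of an element of $\Z[s]$, its polynomial part, and a small element. Put $H[0]=I$. For $j\ge1$, let $-H[j]$ be the polynomial part of $\sum_{i<j}H[i]\Gamma[j-i]$. Then $H$ is checkered and $G-I$ has small coefficients.

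The matrix $G[1]=H[1]+\Gamma[1]$ is both polynomial and small, so it vanishes. Likewise, the coefficients of $\det H-1=\det G/\beta-1$ are both polynomial and small, so $\det G=\beta$.

By Lemma~\ref{lem:add}, $(\mathbf Q,\mathbf P)^{\mathsf T}=\Gamma\cdot(1,1)^{\mathsf T}A(t;u)$. This gives the second equality in \eqref{eq:HG}. Let $f$ be the coefficient of $u^n$ in entry $\ep$ of the two equal columns, and put $p=n+\ep$. We must show that $f=t_p^{(n)}$.

Since $H$ is checkered, $f$ is a $\Z[s]$-combination of the $Q_k(t,\ka)$ with $k\equiv p$ and the $P_k(t,\ka)$ with $k\not\equiv p$. So for $\la\equiv p$ the vector $fv_\la^+$ is $\psi_\imath$-invariant, and by Theorem~\ref{thm:basis} its coefficients lie in $\A$. On the other hand, $f=A_n(t)+\sum_{k<n}g_kA_k(t)$ with all $g_k$ small. By Lemma~\ref{lem:limit}, $fv_\la^+-v_n$ has small coefficients for large $\la$. Hence $fv_\la^+=b_n^\la$ for all large $\la\equiv p$.
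\end{proof}

It remains to compute $H$. We have $H=G\,\operatorname{adj}(\Gamma)/\beta$. The coefficients of $G$ and $1/\beta$ have degree at most $0$, and those of $\Gamma$ have degree at most $N$. Therefore
\[
H=\sum_{i=0}^NH_i(u)\,s^i
\]
for some matrices $H_i$ over $\Z[[u]]$. Comparing the coefficients of $s^0,\dots,s^N$ in $H\Gamma=G$ gives $\sum_iH_i\Gamma_{j-i}=\delta_{j0}I$ for $0\le j\le N$. That is,
\[
(H_0,\dots,H_N)\,\TT=(I,0,\dots,0).
\]
As $\TT$ is invertible over $\Z[[u]]$, the matrix $(H_0,\dots,H_N)$ consists of rows $0$ and $1$ of $\TT^{-1}$. By \eqref{eq:HG}, $\mathbf t_\ep$ is entry $\ep$ of $\TT^{-1}\mathbf w$, and Cramer's rule gives \eqref{eq:main}.

The remaining assertions follow from \eqref{eq:HG}, together with $G=I+O(u^2)$ and $DA(x;u)=uA(x;u)$. \qed

\section{Formulae for the $\imath$-canonical basis on $L(\la)$ with $\ka$ a $q$-integer}

By \eqref{eq:tv}, the map $v_k\mapsto(-1)^kv_k$ carries the operator $t$ with parameter $\ka$ to the operator $-t$ with parameter $-\ka$. So if $b_n^\la=f(t)v_\la^+$ for $\ka$, then $b_n^\la=(-1)^nf(-t)v_\la^+$ for $-\ka$. We may therefore assume
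\[
\ka=[\ell],\qquad\ell\in\N.
\]
We take $z=q^\ell$, so that $\ka_j=[\ell+j]$.

\subsection{The formulae for $b_n^\la$}
Recall that $S_n^0=B_n$ and $S_n^1=A_n$.

\begin{thm}\label{thm:qint}
Let $\la,n\in\N$, and write $\la+\ell-n=2r+\delta$ with $r\in\Z$ and $\delta\in\{0,1\}$.
\begin{enumerate}
\item If $n\le\la-\ell$, then
\begin{align*}
b_n^\la&=S_n^\delta(t)\,v_\la^+\\
&=\sum_{c,i\ge0}q^{-c(2r+2c+2\delta-1)-i(\la-n+2c)-\binom{i+1}2}\qbinom{r+c}c_{q^2}\qbinom\ell iF^{(n-2c-i)}v_\la^+ .
\end{align*}
\item If $\la-\ell<n\le\la$, then
\[
b_n^\la=\frac1{[n]!}\prod_{i=0}^{n-1}\bigl(t-[\ell-\la+2i]\bigr)v_\la^+=\sum_{j=0}^nq^{-j\ell-\binom j2}\qbinom{\la-n+j}jF^{(n-j)}v_\la^+ .
\]
\item If $n>\la-\ell$, then
\[
t_\la^{(n)}v_\la^+=\sum_{m=\max(0,\la-\ell+1)}^{\min(n,\la)}S_{n-m}^\delta([m+\ell-\la])\,b_m^\la .
\]
\end{enumerate}
All coefficients in these three expansions lie in $\N[q,q^{-1}]$.
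\end{thm}

For large $\la$, the first equality in (1) says $t_\la^{(n)}=S_n^\delta(t)$. This is the theorem of \cite{WB18}, where the expansion involves a recursively defined family of polynomials. Parts (2) and (3) concern the range left open there.

\begin{example}
For $\ka=[2]$ and $\la=2$, we have
\[
b_1^2=t\,v_0=v_1+(q^{-1}+q^{-3})v_0,\qquad b_2^2=\frac{t(t-[2])}{[2]}v_0=v_2+q^{-2}v_1+q^{-5}v_0,
\]
whereas $t_0^{(2)}v_0=b_2^2+b_1^2$.
\end{example}

\subsection{Proof of Theorem~\ref{thm:qint}}
The polynomials in (1) and (2) have bar invariant coefficients. So in each case it suffices to prove the expansion and to check that its lower coefficients are small.

(1) Compose the maps $\pi_1,\pi_q,\dots,\pi_{q^{\ell-1}}$ of Lemma~\ref{lem:pi}. We obtain a map $\Phi:M(\la+\ell;0)\to M(\la;[\ell])$ which fixes $v_0$ and commutes with $t$. Define $Jv_k=q^{k-\la-\ell}v_{k-1}$. By the $q$-binomial theorem,
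\[
\Phi=\prod_{j=0}^{\ell-1}(1+q^{2j}J)=\sum_iq^{i(\ell-1)}\qbinom\ell iJ^i,\qquad\text{so}\qquad
\Phi(v_k)=\sum_iq^{-i(\la-k)-\binom{i+1}2}\qbinom\ell iv_{k-i}.
\]
Applying $\Phi$ to \eqref{eq:BeW} with $\mu=\la+\ell$ gives the expansion. Since $\deg\qbinom\ell i\le i(\ell-i)$, the coefficients of $\Phi(v_k)$ with $i\ge1$ are small when $k\le\la-\ell$. Hence every term with $(c,i)\ne(0,0)$ is small.

(2) The expansion is \eqref{eq:newton}. The $j$th coefficient has degree $j(\la-n-\ell)-\binom j2$, which is negative for $j\ge1$.

(3) By (1) we have $t_\la^{(n)}=S_n^\delta(t)$. Lemma~\ref{lem:PQ}(2) and (4) give
\[
t_\la^{(n)}v_\la^+=\sum_{m=0}^nS_{n-m}^\delta([m+\ell-\la])\,R_m^\la(t)v_\la^+ .
\]
If $m>\la$, then $R_m^\la(t)v_\la^+=0$ by \eqref{eq:newton} for $n=\la+1$. If $m\le\la-\ell$, then $m+\ell-\la$ lies in $I_{n-m}$ when $\delta=1$, and in $I_{n-m-1}$ when $\delta=0$. In both cases the coefficient vanishes. For the remaining $m$ we have $R_m^\la(t)v_\la^+=b_m^\la$ by (2).

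Positivity is evident in (1) and (2). In (3), put $k=n-m$ and $a=m+\ell-\la\ge1$, so that $a+k\equiv\delta$. For $k=0$ the coefficient is $1$. For $k\ge1$, Lemma~\ref{lem:PQ}(1) shows that it is
\[
P_k([a],0)\quad\text{if }\delta=1,\qquad P_k([a],[1])+P_{k-1}([a],0)\quad\text{if }\delta=0.
\]
Lemma~\ref{lem:PQ}(3), with $y=0$ and $z=1$, applies to each of these values. The upper entries of the $q$-binomial coefficients that occur are nonnegative, so the values lie in $\N[q,q^{-1}]$. \qed

\section{Positivity of the $\imath$-divided powers}

\subsection{A characterization of the $q$-integers}
The polynomials \eqref{eq:AB} satisfy the positive recursions
\begin{equation}\label{eq:rec}
xA_n=[n+1]B_{n+1},\qquad xB_n=[n+1]A_{n+1}+[n]A_{n-1}.
\end{equation}
No parameter beyond those treated in \cite{WB18} has this kind of positivity.

\begin{thm}\label{thm:pos}
Let $\ka\in\A$ be bar invariant, and fix a parity $p$. The following are equivalent.
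\begin{enumerate}
\item[(a)] $\ka=[\ell]$ for some $\ell\in\Z$.
\item[(b)] The sequence of polynomials $(t_p^{(n)})_{n\ge0}$ is the same as for $\ka=0$ or as for $\ka=1$.
\item[(c)] $t\cdot t_p^{(n)}\in\sum_k\N[q,q^{-1}]\,t_p^{(k)}$ for all $n$.
\end{enumerate}
\end{thm}

\subsection{Proof of Theorem~\ref{thm:pos}}
Theorem~\ref{thm:qint}(1) and the sign symmetry preceding it give (a)$\Rightarrow$(b). The recursions \eqref{eq:rec} give (b)$\Rightarrow$(c). We assume (c) and deduce (a) in four steps. Let $G$ be as in Proposition~\ref{prop:birk}, and put
\[
\sigma=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad X=qu^{-1}\beta(u)\,G(q^{-1}u)\,\sigma\,G(u)^{-1}.
\]
Then $X$ is checkered and $X=qu^{-1}\sigma+O(u)$. Since $\det G=\beta$, the determinant of $X$ does not depend on $\ka$.

\smallskip
(1) \emph{The structure constants.} For a checkered matrix $Z$, let $Z^\sharp$ be the $\Z\times\Z$ matrix whose $(n,k)$ entry is the coefficient of $u^{n-k}$ in $Z_{n+p,\,k+p}$, with the subscripts read modulo $2$. The map $Z\mapsto Z^\sharp$ is multiplicative, and
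\[
Z^\sharp\operatorname{diag}(q^{\pm n})=\operatorname{diag}(q^{\pm n})\,Z(q^{\mp1}u)^\sharp .
\]
Let $\mathbf a$ be the column $(A_n(t))_{n\in\Z}$. By \eqref{eq:HG}, the column $(t_p^{(n)})_{n\in\Z}$ equals $G^\sharp\mathbf a$. By \eqref{eq:rec} and $B(t;u)=\beta(u)A(t;u)$, we have $t\,\mathbf a=\operatorname{diag}([n+1])(u^{-1}\beta\sigma)^\sharp\mathbf a$. Since $G$ and $\beta$ are bar invariant, we conclude that
\begin{equation}\label{eq:struct}
t\cdot t_p^{(n)}=\sum_{k\ge0}\frac{q^nX^\sharp_{nk}-q^{-n}\overline{X^\sharp_{nk}}}{q-q^{-1}}\;t_p^{(k)}.
\end{equation}
The entry $\xi=X^\sharp_{nk}$ depends only on $n-k$ and the parity of $n$. Keep these fixed and let $n\to\infty$. Then $q^{-n}$ times the coefficient in \eqref{eq:struct} converges to $\xi/(q-q^{-1})$ in $\Q((q^{-1}))$. So the structure constants determine $X$. For $\ka=0$ and $\ka=1$, the recursions \eqref{eq:rec} give respectively
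\begin{equation}\label{eq:X01}
X=\begin{pmatrix}0&qu^{-1}+u\\qu^{-1}&0\end{pmatrix},\qquad X=\begin{pmatrix}0&qu^{-1}\\qu^{-1}+u&0\end{pmatrix}.
\end{equation}
Hence $\det X=-q^2u^{-2}(1+q^{-1}u^2)$ for every $\ka$.

\smallskip
(2) \emph{Consequences of positivity.} By (c) and the limit above, every coefficient $\xi$ of $X$ satisfies $\xi/(q-q^{-1})\in\N((q^{-1}))$. The coefficients of $\beta$, $G^{\pm1}$ and $X$ are elements of $\A$ divided by products of $q$-integers. So they are regular at $q=1$, and their expansions in $q^{-1}$ converge for real $q>1$. A nonzero $\xi$ therefore satisfies $\xi\ge q^m(q-q^{-1})$ for some $m$ and all $q>1$. It follows that
\begin{equation}\label{eq:star}
\xi\ge0\ \text{ for real }q\ge1,\qquad\text{and}\qquad\xi=O((q-1)^2)\ \text{ implies }\ \xi=0.
\end{equation}
At $q=1$ the matrix $X$ is conjugate to $u^{-1}\beta\sigma$, so its trace is zero. By \eqref{eq:star}, all coefficients of $X_{00}$ and $X_{11}$ vanish at $q=1$. Hence all coefficients of $X_{00}X_{11}$ are $O((q-1)^2)$.

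Write $X_{01}=qu^{-1}(1+\sum_{j\ge1}\xi_ju^{2j})$ and $X_{10}=qu^{-1}(1+\sum_{j\ge1}\eta_ju^{2j})$. The value of $\det X$ gives
\begin{equation}\label{eq:det}
\Bigl(1+\sum_j\xi_ju^{2j}\Bigr)\Bigl(1+\sum_j\eta_ju^{2j}\Bigr)=1+q^{-1}u^2+q^{-2}u^2X_{00}X_{11}.
\end{equation}
Since $X_{00}$ and $X_{11}$ are divisible by $u^2$, we get $\xi_1+\eta_1=q^{-1}$. For $j\ge2$, the coefficient of $u^{2j}$ on the left is a sum of terms that are nonnegative for $q\ge1$, and it is $O((q-1)^2)$. By \eqref{eq:star} we get $\xi_j=\eta_j=0$ for $j\ge2$, and also $\xi_1\eta_1=O((q-1)^2)$. One of $\xi_1,\eta_1$ is nonzero at $q=1$, so the other is zero by \eqref{eq:star}. Now \eqref{eq:det} gives $X_{00}X_{11}=0$.

We have shown that $X$ differs in at most one entry from one of the two matrices \eqref{eq:X01}. Call that matrix $X'$, and let $G'$ be the matrix $G$ for the corresponding parameter $0$ or $1$.

\smallskip
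(3) \emph{We have $G=G'$.} The matrix $Z=G(G')^{-1}$ is checkered and bar invariant, and $X=Z(q^{-1}u)X'Z(u)^{-1}$. Suppose $Z\ne I$, and write
\[
Z=I+\operatorname{diag}(c_0,c_1)\,\sigma^ju^j+O(u^{j+1}),\qquad j\ge1,\quad(c_0,c_1)\neq(0,0).
\]
The coefficient of $u^{j-1}$ in $X-X'$ is
\[
q\operatorname{diag}(q^{-j}c_0-c_1,\;q^{-j}c_1-c_0)\,\sigma^{j+1}.
\]
At most one of its entries is nonzero, so $c_1=q^{\pm j}c_0$. As $c_0$ and $c_1$ are bar invariant, both vanish. This is a contradiction.

\smallskip
(4) By step (3) and \eqref{eq:HG}, the $\imath$-divided powers of both parities are those of the parameter $0$ or $1$. In particular, $A_n(t)\in\UiA0$ for infinitely many $n$. On $L(0)$ this element acts by the bar invariant scalar $A_n(\ka)$, which must therefore lie in $\Z[s]$. By Lemma~\ref{lem:deg} this scalar is small for large $n$, so it is zero. Thus $\ka$ is a root of some $A_n$, that is, a $q$-integer. \qed

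\end{document}
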